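\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\ggap}{\textsf{Group GAP}}
\newcommand{\gap}{\textsf{GAP}}

\title{Generalized Assignment with Groups:\\ a Better Ratio, Larger Groups, and a Barrier at $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \ggap, items with bin-dependent profits are packed into $m$ unit bins. The items come in groups, and a group earns its profit only if it is packed completely. Kulik, Sarpatwar, Schieber and Shachnai gave a $\frac16$-approximation for groups of size at most $\frac m2$, and asked whether any constant ratio is possible for groups of size up to $\frac{2m}3$. Known hardness results exclude ratios above $\frac12$, and exclude all constant ratios for groups larger than that.

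We give a deterministic $(\frac{e-1}{4e-2}-\eps)$-approximation for groups of size at most $\frac m2$, where $\frac{e-1}{4e-2}>0.1936$. The same ratio holds for larger groups, provided each of them fits into $(1-\eta)m$ bins for a constant $\eta>0$. For arbitrary groups of size at most $\frac{2m}{3}$ we obtain the ratio $\frac19$, which answers the open question. Finally, under the Exponential Time Hypothesis, no polynomial time algorithm achieves the ratio $\frac14+\eps$, even if every group has size at most $\delta m$ for an arbitrarily small constant $\delta>0$.
\end{abstract}

\section{Introduction}

Many allocation tasks reward only complete requests. For example, a video that is split into segments can be sold only if every segment is stored, while the revenue depends on the servers that hold the segments. Kulik, Sarpatwar, Schieber and Shachnai~\cite{KSSS} modeled such tasks by adding group constraints to the \emph{generalized assignment problem} (\gap).

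An instance of \ggap\ has $m$ bins of capacity $1$ and a set $I$ of items, which is divided into disjoint groups. Item $i$ has a size $s_i\in(0,1]$ and earns $p_{i,j}\ge0$ in bin $j$. A solution chooses some of the groups and places all of their items in the bins, within the capacities. We wish to maximize the total profit, and denote the maximum by $\OPT$. The size of a group is the sum of the sizes of its items. We write $\ggap(\delta)$ for the instances in which no group has size above $\delta m$.

\subsection{Prior Work}

For \gap, the rounding of Shmoys and Tardos~\cite{ST} gives the ratio $\frac12$, as observed by Chekuri and Khanna~\cite{CK}. Fleischer et al.~\cite{FGMS} reached $1-e^{-1}$ with a configuration LP, and Feige and Vondr\'ak~\cite{FV} went slightly beyond this value.

Chen and Zhang~\cite{CZ} studied groups whose profits do not depend on the bins. Their results imply that, unless $\mathsf P=\mathsf{NP}$, $\ggap(\delta)$ has no constant ratio for $\delta>\frac23$, and no ratio above $\frac12$ for $\delta>\frac13$. Adany et al.~\cite{AF} considered a variant that allows one item of each group per bin, and selected the groups by submodular maximization.

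The closest work is~\cite{KSSS}, whose $\frac16$-approximation for $\ggap(\frac12)$ is, to our knowledge, the best known. It shows that the value of the assignment LP is submodular in the set of items. It then selects groups of total size at most $\frac m2$, losing a factor of $3$, and packs them, losing a factor of $2$. The factor $3$ is unavoidable for selections of that size. The range $\frac12<\delta\le\frac23$ was left open.

\subsection{Contribution and Techniques}

We prove three results. Put $\rho=\frac{e-1}{4e-2}>0.1936$.
\begin{itemize}
\item $\ggap(\frac12)$ has a deterministic $(\rho-\eps)$-approximation. Larger groups may be present if each of them fits into $(1-\eta)m$ bins (Theorem~\ref{thm:main}).
\item $\ggap(\frac23)$ has a deterministic $\frac19$-approximation (Theorem~\ref{thm:range}). Together with~\cite{CZ}, this shows that a constant ratio exists exactly when $\delta\le\frac23$, unless $\mathsf P=\mathsf{NP}$.
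\item Under the Exponential Time Hypothesis (ETH), $\ggap(\delta)$ has no $(\frac14+\eps)$-approximation, for any $\delta>0$ (Theorem~\ref{thm:hard}).
\end{itemize}
For $\delta=\frac12$, the best possible ratio thus moves from the interval $[\frac16,\frac12]$ to $[0.1936,\frac14]$, assuming ETH. We do not close the remaining gap.

To avoid the factor $3$ we must sometimes select more than half of the capacity. We guess the most profitable groups of an optimal solution. If they can be split into two sets of size at most $\frac m2$, the greedy algorithm and the packing procedure of~\cite{KSSS} suffice. Otherwise, we show that some of them have total size above $\frac m2$ and yet can be packed so that a constant fraction of the bins stays empty. We pack such a set by sampling configurations as in~\cite{FGMS}. An item that is sampled twice leaves a vacant slot, and these slots absorb almost all the items that were missed. The counting of slots follows the idea of linear grouping~\cite{FL}. A group that needs nearly all the bins requires a different method: we pack its larger items in advance, and then match the packed sets to the bins.

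The hard instances combine worthless items that fill a bin with profitable items of negligible size. A similar contrast of sizes appears in the hardness proof for \gap\ in~\cite{Vis}. In our no-instances, a solution that uses a fraction $\tau$ of the capacity blocks a fraction $\tau$ of its own profit, and so earns about $\tau(1-\tau)\le\frac14$. The reduction uses birthday repetition~\cite{AIM}, and its analysis draws on the ETH-hardness proofs for Densest $k$-Subgraph by Braverman et al.~\cite{BKRW} and Manurangsi~\cite{Man}. In particular, the use of conditional mutual information follows~\cite{BKRW}.

\section{Approximation Algorithm}

We first state the tools, and then combine them. The two new packing theorems are proved in Sections~\ref{sec:loose} and~\ref{sec:templates}.

\subsection{Basic Definitions and Tools}

We identify a set of groups with the set of its items. For $T\subseteq I$, let $s(T)=\sum_{i\in T}s_i$ and $p_j(T)=\sum_{i\in T}p_{i,j}$. A \emph{packing} of $T$ assigns every item of $T$ to a bin and respects the capacities. If one exists, $T$ is \emph{packable}, and $\opt(T)$ is the largest profit of a packing of $T$.

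\begin{observation}\label{obs}
Let $s(T)\le(1-a)m$. A packing of a subset of $T$ that contains all items of size above $a$ extends to a packing of $T$, without moving any item.
\end{observation}
Indeed, as the remaining items are inserted one by one, some bin always has load at most $1-a$.

\subsubsection{The Submodular Relaxation}

For $T\subseteq I$, define
\[
\phi(T)=\max\Big\{\sum_{i\in T}\sum_{j}p_{i,j}x_{i,j}\ :\ \sum_j x_{i,j}\le1\ \ \forall i,\quad \sum_{i\in T}s_ix_{i,j}\le1\ \ \forall j,\quad x\ge0\Big\}.
\]
An assignment is \emph{almost feasible} if every bin can be brought within its capacity by removing one item.

\begin{theorem}[{\cite[Theorems 1, 3 and 4]{KSSS}}]\label{thm:known}
Let $T$ be a set of groups.
\begin{enumerate}
\item[(a)] The function $\phi$ is monotone and submodular, also as a function of sets of groups.
\item[(b)] If $s(T)\le m$, an almost feasible assignment of all items of $T$ with profit at least $\phi(T)$ can be found in polynomial time.
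\item[(c)] If $s(T)\le\frac m2$, a packing of $T$ with profit at least $\frac12\phi(T)$ can be found in polynomial time.
\end{enumerate}
\end{theorem}

\subsubsection{Packing More than Half of the Capacity}

A packable set $T$ is \emph{$\eta$-loose} if $s(T)\le(1-\eta)m$ and $T$ fits into at most $(1-\eta)m+1$ bins.

\begin{theorem}\label{thm:loose}
For fixed $\eta,\eps>0$, a deterministic polynomial time algorithm finds, for every $\eta$-loose set $T$, a packing of $T$ with profit at least $(\frac12-\eps)\opt(T)$.
\end{theorem}

\begin{theorem}\label{thm:templates}
Let $k\in\{5,6\}$, and let $T$ be a packable set of groups with $s(T)\le(1-\frac2k)m$. A packing of $T$ with profit at least $\phi(T)/k$ can be found in polynomial time.
\end{theorem}

The next lemma supplies the loose sets. Call a set of groups \emph{balanced} if it can be split into two sets of groups, possibly empty, of size at most $\frac m2$ each.

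\begin{lemma}\label{lem:three}
Let $H$ be a packable set of groups, each of size at most $\frac m2$. If $H$ is not balanced, it contains a $\frac1{18}$-loose set of groups $Y$ with $s(Y)>\frac m2$.
\end{lemma}

\begin{proof}
Start with one part per group, and merge two parts as long as their total size is at most $\frac m2$. At least three parts remain, since $H$ is not balanced. Any two of them have total size above $\frac m2$, and $s(H)\le m$, so exactly three remain.

Fix a packing of $H$. In each bin, mark a part that contributes the largest load. Some part is marked in at least $\frac m3$ bins. Let $Y$ be the union of the other two parts, so $s(Y)>\frac m2$. In each of these bins, the items of $Y$ form two pieces, of sizes at most $\frac12$ and $\frac13$, whose total is at most $\frac23$. Hence $s(Y)\le m-\frac m9$. Moreover, the pieces from six such bins fit into five bins: three for the larger pieces and two for the smaller ones. This saves at least $\lfloor m/18\rfloor$ bins.
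\end{proof}

\subsection{The Algorithm}

Algorithm~\ref{alg} has two constant parameters, $\eta\le\frac1{18}$ and $\eps$, where $1/\eps$ is an integer. It guesses a few groups and adds others by the density greedy rule, as in~\cite{Svi,KSSS}. We need not test the hypotheses in Step~\ref{step:direct}: each procedure is run within its time bound, and its output is kept only if it is a packing of $J$. The total running time is polynomial.

\begin{algorithm}[ht]
\caption{Selecting and packing groups}\label{alg}
\begin{algorithmic}[1]
\For{every set $J$ of at most $\eps^{-2}$ groups}
\State Try to pack $J$ by Theorem~\ref{thm:loose}, and by Theorem~\ref{thm:templates} with $k=5$ and $k=6$.\label{step:direct}
\If{$s(J)\le m/2$}
\For{every $\theta$ that is $0$ or the size of a group}
\State $R\gets\emptyset$. The \emph{candidates} are the groups of size at most $\theta$ outside $J\cup R$.
\While{there is a candidate}
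\State Find a candidate $G$ maximizing $\big(\phi(J\cup R\cup G)-\phi(J\cup R)\big)/s(G)$.
\State If $s(J\cup R\cup G)\le m/2$, add $G$ to $R$. Otherwise exit the while loop.
\EndWhile
\State Pack $J\cup R$ by Theorem~\ref{thm:known}(c).
\EndFor
\EndIf
\EndFor
\State Return the most profitable packing found.
\end{algorithmic}
\end{algorithm}

Fix an optimal solution, and let $P(X)$ be the profit that it earns from a set $X$ of its groups. Let $H$ consist of its $\eps^{-2}$ most profitable groups. From its other groups discard the $1/\eps$ of largest size, and let $S$ be the rest. (In both steps, take all groups if there are not enough.) Each discarded group earns at most $\eps^2\OPT$, so
\begin{equation}\label{eq:opt}
P(H)+P(S)\ge(1-\eps)\OPT.
\end{equation}
Put $u=1-s(H)/m$. Then $s(S)\le um$. Every group of $S$ has size at most $\eps um$, because the discarded groups are at least as large and have total size at most $um$. Let $\ALG$ be the profit of the output, and put
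\[
Z=\ALG+\eps\,\OPT,\qquad \gamma=1-e^{-1}.
\]

\begin{lemma}\label{lem:greedy}
If $J\subseteq H$ is a set of groups and $\tau\ge0$ satisfies $s(J)+\tau um\le\frac m2$, then
\[
2Z\ge P(J)+(1-e^{-\tau})P(S).
\]
\end{lemma}

\begin{proof}
If $S=\emptyset$, this follows from $\phi(J)\ge P(J)$. Otherwise $u>0$. Consider the iteration for $J$ in which $\theta$ is the largest size of a group in $S$. Let $D(R)=\max\{0,\phi(J\cup S)-\phi(J\cup R)\}$. By submodularity, the best candidate has density at least $D(R)/(um)$. Hence adding $G$ to $R$ multiplies $D(R)$ by at most $e^{-s(G)/(um)}$.

When the loop ends, either $S\subseteq R$, or $s(R)>\frac m2-s(J)-\theta\ge(\tau-\eps)um$. In both cases $D(R)\le\lambda D(\emptyset)$, where $\lambda=\min\{1,e^{\eps-\tau}\}\le e^{-\tau}+\eps$. Therefore
\[
2\ALG\ge\phi(J\cup R)\ge\lambda\phi(J)+(1-\lambda)\phi(J\cup S)\ge P(J)+(1-e^{-\tau}-\eps)P(S).\qedhere
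\]
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that every group has size at most $\frac m2$ or fits into $(1-\eta)m$ bins. Then Algorithm~\ref{alg} is a deterministic polynomial time $(\rho-2\eps)$-approximation, where $\rho=\frac{e-1}{4e-2}$.
\end{theorem}

\begin{proof}
Note that $1/\rho=2+2/\gamma$. By~\eqref{eq:opt}, it suffices to prove
\begin{equation}\label{eq:goal}
P(H)+P(S)\le(2+2/\gamma)Z.
\end{equation}

\noindent\textbf{Case 1:} $u>\frac12$. Let $\tau=\frac1{2u}\in[\frac12,1)$. Lemma~\ref{lem:greedy} applies to the pairs $(\emptyset,\tau)$ and $(H,1-\tau)$, and gives
\[
2Z\ge(1-e^{-\tau})P(S),\qquad 2Z\ge P(H)+(1-e^{\tau-1})P(S).
\]
With $z=e^\tau\in[\sqrt e,e]$ we get
\[
P(H)+P(S)\le2Z\Big(1+\frac{z^2}{e(z-1)}\Big).
\]
The fraction is convex in $z$. Its values at the endpoints are $\frac1{\sqrt e-1}<1.55$ and $1/\gamma>1.58$, so~\eqref{eq:goal} holds.

\medskip\noindent\textbf{Case 2:} $u\le\frac12$ and $H$ is balanced, with parts $A$ and $B$. Since $s(A)+s(B)+um=m$, there is $\tau\in[0,1]$ such that Lemma~\ref{lem:greedy} applies to both $(A,\tau)$ and $(B,1-\tau)$. Adding the two bounds gives
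\[
4Z\ge P(H)+\big(2-e^{-\tau}-e^{\tau-1}\big)P(S)\ge P(H)+\gamma P(S).
\]
The pair $(\emptyset,1)$ gives $2Z\ge\gamma P(S)$. Hence $P(H)+P(S)\le\big(4+\frac{2(1-\gamma)}\gamma\big)Z$, which is~\eqref{eq:goal}.

\medskip\noindent\textbf{Case 3:} $H$ is not balanced. Then $H$ contains an $\eta$-loose set of groups $Y$ with $s(Y)>\frac m2$. This is either a single group of size above $\frac m2$, or the set given by Lemma~\ref{lem:three}. Theorem~\ref{thm:loose} gives $P(Y)\le2Z$. Let $X=H\setminus Y$. Since $s(X)+um=m-s(Y)<\frac m2$, Lemma~\ref{lem:greedy} applies to $(X,1)$. It gives $P(X)+P(S)\le2Z/\gamma$, and~\eqref{eq:goal} follows.
\end{proof}

\begin{theorem}\label{thm:range}
With $\eps=10^{-3}$ and $\eta=\frac1{18}$, Algorithm~\ref{alg} is a $\frac19$-approximation for $\ggap(\frac23)$.
\end{theorem}

\begin{proof}
If no group of $H$ has size above $\frac m2$, the proof of Theorem~\ref{thm:main} applies unchanged. Otherwise let $G\in H$ be such a group, and let $X=H\setminus G$. Then $s(X)+um=m-s(G)$.

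If $s(G)\le\frac35m$, use Theorem~\ref{thm:templates} with $k=5$ and Lemma~\ref{lem:greedy} with $(X,1)$. They give
\[
P(H)+P(S)\le(5+2/\gamma)Z\le8.17Z.
\]
If $s(G)>\frac35m$, then $s(X)+\frac54um\le\frac m2$, so we may use $k=6$ and $(X,\frac54)$. This gives
\[
P(H)+P(S)\le\Big(6+\frac2{1-e^{-5/4}}\Big)Z\le8.81Z.
\]
By~\eqref{eq:opt}, in both cases $\ALG\ge\big(\frac{1-\eps}{8.81}-\eps\big)\OPT\ge\frac19\OPT$.
\end{proof}

\section{Packing Loose Sets}\label{sec:loose}

\noindent\textbf{Proof of Theorem~\ref{thm:loose}:}
Call an item of $T$ \emph{tiny} if its size is at most $\eta$, and let $L$ be the set of the other items. A bin holds at most $1/\eta$ items of $L$, and $|L|\le m/\eta$. By Observation~\ref{obs}, tiny items can always be inserted at the end. We obtain the ratio $\frac12-3\eps$, which suffices after rescaling $\eps$.

Suppose first that $m$ is below a constant $m_0(\eta,\eps)$. Enumerate all packings of $L$. For each of them, run the $\frac12$-approximation for \gap~\cite{ST,CK} on the tiny items with the residual capacities, and insert the tiny items that remain. The best result has profit at least $\frac12\opt(T)$. From now on $m\ge m_0$, where $m_0\ge2/\eta$ is sufficiently large.

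\paragraph{The linear program.}
A \emph{configuration} is a set $C\subseteq T$ with $s(C)\le1$. Put $\beta=\eps\eta/8$, and consider the following program in variables $x_{j,C}\ge0$:
\begin{align*}
\text{maximize}\quad&\textstyle\sum_{j,C}p_j(C)\,x_{j,C}\\
\text{subject to}\quad&\textstyle\sum_Cx_{j,C}=1&&\text{for every bin }j,\\
&\textstyle\sum_{j,\,C\ni i}x_{j,C}=1&&\text{for every }i\in L,\\
&\textstyle\sum_{j,\,C\ni i}x_{j,C}\le1&&\text{for every tiny item }i,\\
&\textstyle\sum_jx_{j,\emptyset}\ge4\beta m.
\end{align*}
Some packing of $T$ leaves at least $\eta m-1\ge\eta m/2$ bins empty. Give it weight $\eps$, and give an optimal packing weight $1-\eps$. The resulting solution is feasible and has value at least $(1-\eps)\opt(T)$.

We solve the program by approximate separation in the dual, as in~\cite{FGMS}. The dual has variables $a_j$, $b_i$ and $c\ge0$, where $b_i\ge0$ for tiny $i$. It minimizes $\sum_ja_j+\sum_ib_i-4\beta mc$ subject to $a_j\ge c$ and to $a_j+\sum_{i\in C}b_i\ge p_j(C)$ for $C\ne\emptyset$. There are polynomially many configurations $D\subseteq L$, and their constraints are checked directly. For each such $D$ and each $j$, we also run a knapsack FPTAS on the tiny items, with values $p_{i,j}-b_i$ and capacity $1-s(D)$. We check the constraint of $D$ together with the set that it returns.

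Suppose that all checks pass, and multiply $b_i$ by $1-\eps$ for all tiny $i$. This does not increase the dual objective. It gives a feasible dual solution for the program in which the profits of tiny items are multiplied by $1-\eps$. So every accepted point has objective at least $1-\eps$ times the optimum. The ellipsoid method with binary search therefore yields a primal solution $x$ with polynomially many nonzero entries, whose value is at least $1-2\eps$ times the optimum.

Let $\sigma$ be the number of these entries, and let $q>\max\{m,\sigma/\eps\}$ be a prime of polynomial size. Round each $x_{j,C}$ with $C\ne\emptyset$ down to a multiple of $1/q$, and move the excess to $x_{j,\emptyset}$. The total mass moved is at most $\eps$. Since $T$ fits into $m-1$ bins, every configuration satisfies $p_j(C)\le\opt(T)$. The rounded solution, still denoted $x$, thus has value at least $(1-4\eps)\opt(T)$.

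\paragraph{Sampling.}
Each bin $j$ draws a configuration $C_j$ with probabilities $x_{j,C}$. We make the draws $3$-wise independent by using the values at $1,\dots,m$ of a random polynomial of degree at most $2$ over $\mathbb F_q$. The algorithm tries all $q^3$ polynomials.

Order $L$ by non-increasing size. Each occurrence of an item $i\in L$ in some $C_j$ is a \emph{slot} of $i$. Let $N(r)$ be the number of slots of the first $r$ items. Call the sample \emph{good} if
\begin{itemize}
\item at least $3\beta m$ of the sets $C_j$ are empty, and
\item $N(r)\ge r-\beta m$ for every multiple $r\le|L|$ of $\lceil\beta m\rceil$.
\end{itemize}
In a good sample, $N(r)\ge r-2\beta m$ for all $r\le|L|$.

There are at most $1+1/(\beta\eta)$ conditions, and each concerns a sum of $m$ variables in $[0,1/\eta]$. Condition on the value of one $C_j$. The other draws remain pairwise independent, so each sum has variance at most $m/\eta^2$. Its mean is at least $4\beta m-2/\eta$ for the first condition, and at least $r-2/\eta$ for the second. Here one $1/\eta$ accounts for the rounding and one for the conditioning. By Chebyshev's inequality, for $m_0$ large enough,
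\begin{equation}\label{eq:good}
\Pr[\text{the sample is not good}\mid C_j=C]\le\eps\qquad\text{whenever }x_{j,C}>0.
\end{equation}

\paragraph{Completing a good sample.}
Each item that occurs in some $C_j$ goes to the most profitable such bin, with ties broken by index. Its other slots become vacant. Process the missing items of $L$ in order. If the $r$-th item is missing, place it in an unused vacant slot of one of the first $r$ items, or alone in an unused bin with $C_j=\emptyset$.

This is always possible. Among the first $r$ items, the number of missing items exceeds the number of vacant slots by $r-N(r)\le2\beta m$, which is less than the number of empty bins. An item is never larger than the slot it takes, so the capacities are respected. Finally, insert the missing tiny items.

\paragraph{The profit.}
Assign profit $0$ to samples that are not good. Fix an item $i$, number the bins by non-increasing $p_{i,j}$ (with ties broken as above), and let $z_j=\Pr[i\in C_j]$. Then $\sum_jz_j\le1$. By pairwise independence and~\eqref{eq:good}, the probability that the sample is good and $i$ goes to bin $j$ is at least $z_j(1-\eps-\sum_{l<j}z_l)$. On a prefix of the bins with total mass $w\le1$, these bounds add up to at least
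\[
(1-\eps)w-\tfrac12w^2\ge(\tfrac12-\eps)w.
\]
Summation by parts shows that $i$ earns at least $(\frac12-\eps)\sum_jp_{i,j}z_j$ in expectation. Hence some good sample has profit at least $(\frac12-\eps)(1-4\eps)\opt(T)\ge(\frac12-3\eps)\opt(T)$.\qed

\section{Packing Two Thirds of the Capacity}\label{sec:templates}

A set of size at most $\frac23m$ may need every bin, and then the sampling errors of Section~\ref{sec:loose} cannot be repaired. We therefore decide in advance which of the larger items share a bin.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:templates}:}
Put $c=2/k\ge\frac13$. An item is \emph{wide} if its size exceeds $\frac13$, and \emph{narrow} otherwise. Let $W$ be the total size of the narrow items.

\paragraph{Templates.}
A bin holds at most two wide items, so a maximum matching packs the wide items into as few bins as possible. Since $T$ is packable, we obtain a partition of the wide items into $m$ sets $D_1,\dots,D_m$ of size at most $1$, some possibly empty. We call them \emph{templates}. The \emph{room} of $D_h$ is $r_h=1-s(D_h)$. We have
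\begin{equation}\label{eq:room}
\sum_hr_h=m-s(T)+W\ge cm+W,\qquad r_h\le1-|D_h|/k.
\end{equation}

\paragraph{Layers.}
Let $U_1,\dots,U_m$ be the almost feasible assignment from Theorem~\ref{thm:known}(b). We split each nonempty $U_j$ into \emph{layers}. Set aside one item $i_j$ so that the rest has size at most $1$. Start with one layer per item. Merge narrow layers of the rest as long as the merged size is at most $c$.

The rest now has at most $k-1$ layers. Indeed, if it has two or more narrow layers, then any two of them have total size above $2/k$, so the average size of all its layers exceeds $1/k$. Otherwise it has at most three layers.

Finally, if $i_j$ is narrow, merge it into a narrow layer if the size stays at most $c$. Now $U_j$ has at most $k$ layers, and any two of its narrow layers have total size above $2/k$. So if its narrow items have total size $W_j$, it has at most $1+kW_j$ narrow layers. Let $N(t)$ be the number of narrow layers of size at least $t$, over all bins. Then
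\begin{equation}\label{eq:layers}
N(t)\le\min\{W/t,\ m+kW\}.
\end{equation}

\paragraph{Matching bins to templates.}
Form a bipartite multigraph on the bins and the templates. A wide layer $\{i\}$ of $U_j$ gives an edge from $j$ to the template that contains $i$. A narrow layer $Q$ of $U_j$ gives an edge from $j$ to every template with room at least $s(Q)$. The weight of an edge is the profit of its layer in bin $j$.

We claim that there is a fractional matching in which the edges of each layer have total value $1/k$. The constraints of the bins hold, since each bin has at most $k$ layers. After the wide layers are served, template $D_h$ has residual capacity $1-|D_h|/k$. The neighborhoods of the narrow layers are nested. By Hall's condition, it suffices that for every $t\in(0,c]$ the templates with $r_h\ge t$ have residual capacity at least $N(t)/k$ in total. By~\eqref{eq:room}, this capacity is at least
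\[
\sum_{h:\,r_h\ge t}r_h\ge\sum_hr_h-tm\ge(c-t)m+W.
\]
For $t\ge1/k$ the last expression is at least $W\ge N(t)/k$. For $t<1/k$ it is at least $m/k+W\ge N(t)/k$. Both steps use~\eqref{eq:layers}, and the claim follows.

The fractional matching has weight at least $\phi(T)/k$, and hence so does a maximum weight matching. Extend such a matching arbitrarily to a bijection between bins and templates. Each bin receives its template, and also the narrow layer of its matching edge if there is one. All wide items are now packed. Observation~\ref{obs} with $a=\frac13$ inserts the remaining narrow items.\qed

\section{Hardness of Approximation}

ETH states that 3SAT cannot be decided in time subexponential in the number of variables.

\begin{theorem}\label{thm:hard}
Assume ETH, and fix $\delta,\eps>0$. No polynomial time algorithm is a $(\frac14+\eps)$-approximation for $\ggap(\delta)$. This holds even if there are two item sizes, all profits are $0$ or $1$, and each item is profitable in at most one bin.
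\end{theorem}

We start from a standard consequence of ETH. It follows from the sparsification lemma~\cite{IPZ}, the quasi-linear PCP of Dinur~\cite{Din}, and the reduction from 3SAT to independent set that uses one triangle per clause. There is a constant $\zeta\in(0,1)$ such that no algorithm with running time $2^{O(n^{4/5})}$ can decide, for a graph $F=(V,E)$ on $n=3K$ vertices, whether its independence number satisfies $\alpha(F)\ge K$ or $\alpha(F)\le(1-\zeta)K$.

Let $t=\Theta(n^{3/4})$ be a multiple of $4$, and let $h=t/2$. A tuple $x\in V^t$ is \emph{independent} if no two of its entries are adjacent; repeated entries are allowed. Its \emph{projections} are the $\binom th$ pairs $(J,x_J)$ with $J\subseteq[t]$ and $|J|=h$. Put
\[
k=K^t,\qquad R=\tbinom thK^h.
\]
If $\alpha(F)\ge K$, there are $k$ independent tuples that have only $R$ distinct projections altogether. In the other case, nothing close to this is possible.

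\begin{lemma}\label{lem:spread}
Fix $\Lambda\ge1$ and $\xi\in(0,1)$. Let $n$ be sufficiently large and $\alpha(F)\le(1-\zeta)K$. For every set $B$ of at most $\Lambda R$ projections, fewer than $\xi k$ independent tuples have at least a $\xi$ fraction of their projections in $B$.
\end{lemma}

We first derive the theorem, and then prove the lemma.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:hard}:}
Let $\beta\le\frac14$ be a small constant with $1/\beta$ an integer. Let $M$ be a power of two in $[R/\beta,2R/\beta]$. Encode projections as strings of $O(t\log n)$ bits, and take a pairwise independent family of $2^{O(t\log n)}$ hash functions from these strings to $[M]$. Let $\mathcal F$ consist of $k/\beta$ copies of each function. We use the leftover hash lemma~\cite{ILL}: if a random string $v$ takes each value with probability at most $p$, and $f\in\mathcal F$ is uniform and independent of $v$, then $(f,f(v))$ is within statistical distance $\frac12\sqrt{Mp}$ of uniform.

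The bins are the pairs in $\mathcal F\times[M]$, so $m=|\mathcal F|M$. Each independent tuple $x$ gives a group with two kinds of items.
\begin{itemize}
\item There are $(1-\beta)m/k$ \emph{blockers}, of size $1$ and profit $0$. This number is an integer.
\item For each projection $v$ of $x$ and each $f\in\mathcal F$, there is a \emph{light} item. It earns $1$ in bin $(f,f(v))$ and $0$ elsewhere.
\end{itemize}
Each group has $d=\binom th|\mathcal F|$ light items. All light items have the same size, chosen so that their total size over all groups is $1$. A group has size at most $m/k+1\le2m/k$, which is at most $\delta m$ for large $n$. The construction takes time $2^{O(n^{3/4}\log n)}$.

Suppose that $\alpha(F)\ge K$. Choose the $k$ groups whose tuples lie in a fixed independent set of size $K$. Their light items are profitable in at most $|\mathcal F|R\le\beta m$ bins, and their $(1-\beta)m$ blockers fit into the other bins. Thus $\OPT\ge kd$.

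Now suppose that $\alpha(F)\le(1-\zeta)K$, and consider a solution whose groups correspond to a set $A$ of $\tau k$ tuples. If $\tau\le\beta$, its profit is at most $\beta kd$. Assume $\tau>\beta$. Let $v$ be a uniform projection of a uniform tuple of $A$, and let $O$ be the set of bins without a blocker. Then $|O|/m=1-(1-\beta)\tau$, and the profit is at most $\tau kd\cdot\Pr[(f,f(v))\in O]$.

Put $\Lambda=\beta^{-3}$ and $\xi=\beta^2$. Let $B$ be the set of values that $v$ takes with probability above $1/(\Lambda R)$, so $|B|\le\Lambda R$. By Lemma~\ref{lem:spread},
\[
\Pr[v\in B]\le\xi+\xi/\tau\le2\beta.
\]
Conditioned on $v\notin B$, each value has probability at most $2/(\Lambda R)$. Under this conditioning, $(f,f(v))$ is therefore within distance $\frac12\sqrt{2M/(\Lambda R)}\le\beta$ of uniform. So the profit is at most
\[
\tau\big(1-(1-\beta)\tau+3\beta\big)kd\le\frac{(1+3\beta)^2}{4(1-\beta)}\,kd.
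\]
For small $\beta$ this is less than $(\frac14+\eps)kd$. A polynomial time $(\frac14+\eps)$-approximation would thus separate the two cases in time $2^{O(n^{3/4}\log n)}$, contradicting ETH.\qed

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:spread}:}
Suppose that the set $A$ of such tuples has size at least $\xi k$, and let $X$ be uniform on $A$. Entropy $\Ent$ and mutual information $\mathsf I$ are measured in nats. Let $e_s$ be the average of $\Ent(X_J)$ over all $J\subseteq[t]$ of size $s$, and put $d_s=e_s-e_{s-1}$. For a uniform set $J$ of size $s-1$ and uniform distinct $a,b\notin J$, the chain rule gives
\begin{equation}\label{eq:chain}
d_s=\mathbb E\,\Ent(X_a\mid X_J),\qquad d_s-d_{s+1}=\mathbb E\,\mathsf I(X_a;X_b\mid X_J)\ge0.
\end{equation}
We find an $s$ for which this mutual information is $o(1/n)$, and then show that it is $\Omega(1/n)$.

\paragraph{Step 1: projections have small entropy.}
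For $|J|=h$, let $B_J=\{w:(J,w)\in B\}$. At most a $\xi/2$ fraction of the sets $J$ have $|B_J|>(2\Lambda/\xi)K^h$. Call $J$ \emph{useful} for $x$ if $|B_J|\le(2\Lambda/\xi)K^h$ and $x_J\in B_J$. For each $x\in A$, at least a $\xi/2$ fraction of the $h$-sets are useful.

The $h$-sets have density at least $1/(t+1)$ in the cube $\{0,1\}^t$. By the bounded differences inequality~\cite{McD}, if a subset of the cube has density $p$, then at most an $e^{-2\lambda^2/t}$ fraction of the cube is at Hamming distance more than $\sqrt{(t/2)\ln(1/p)}+\lambda$ from it. Apply this with $p\ge\xi/(2t+2)$ and $\lambda=\sqrt{t\ln t}$. It follows that a uniform $h$-set is at expected distance $O(\sqrt{t\log t})$ from the sets that are useful for $x$.

Let $J$ be a uniform $h$-set, independent of $X$, and let $J'$ be the nearest set that is useful for $X$, with ties broken in a fixed way. Given $J$, we can describe $X_J$ by four pieces of data: the distance between $J$ and $J'$, the coordinates in which they differ, the element $X_{J'}$ of $B_{J'}$, and the entries $X_{J\setminus J'}$. Hence $e_h\le h\ln K+O(\sqrt t\log^{3/2}n)$. Also $e_t=\ln|A|\ge t\ln K+\ln\xi$. So for some $\Delta=O(\sqrt t\log^{3/2}n)$,
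\begin{equation}\label{eq:entropy}
e_h\le h\ln K+\Delta,\qquad e_t-e_h\ge h\ln K-\Delta.
\end{equation}

\paragraph{Step 2: choosing $s$.}
The sequence $d_s$ is non-increasing, so $d_s\le e_h/h\le\ln K+\Delta/h$ for all $s\ge h$. Let $g=3h/2$. By~\eqref{eq:entropy},
\[
h\ln K-\Delta\le\sum_{s=h+1}^{2h}d_s\le\frac h2\Big(\ln K+\frac\Delta h\Big)+\frac h2\,d_{g+1},
\]
and so $d_{g+1}\ge\ln K-3\Delta/h$. Therefore $d_{h+1}-d_{g+1}\le4\Delta/h$, and some $s$ with $h<s\le g$ satisfies
\begin{equation}\label{eq:small}
d_s\ge\ln K-o(1),\qquad d_s-d_{s+1}\le\frac{8\Delta}{h^2}=O(n^{-9/8}\log^{3/2}n)=o(1/n).
\end{equation}

\paragraph{Step 3: edges force dependence.}
Choose a uniform set $J$ of size $s-1$, and condition on the value $y$ of $(J,X_J)$. At least $t/4$ coordinates lie outside $J$. For each such coordinate $a$, let $\mu_a$ be the conditional law of $X_a$. Call $a$ \emph{rich} if $\Ent(\mu_a)\ge\ln K-\zeta/8$. All these entropies are at most $\ln K+\ln3$, and their overall average is $d_s\ge\ln K-o(1)$. Hence there is a constant $c>0$ such that, with probability at least $c$ over $y$, at least $ct$ coordinates are rich. Fix such a $y$.

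Let $h_2$ denote the binary entropy function. Choose a constant $\theta\in(0,\zeta/12]$ so small that
\[
h_2(\theta)+\theta\ln3-(1-\theta)\zeta/4<-\zeta/8.
\]
Put $Z_a=\{v\in V:\mu_a(v)\ge\theta/n\}$. The mass of $\mu_a$ outside $Z_a$ is at most $\theta$. If $|Z_a|\le(1-\zeta/4)K$, then
\[
\Ent(\mu_a)\le\ln K+h_2(\theta)+\theta\ln3-(1-\theta)\zeta/4,
\]
and $a$ is not rich. Thus $|Z_a|>(1-\zeta/4)K$ for all rich $a$.

Let $Z^*$ be the set of vertices that lie in $Z_a$ for at least a $\theta$ fraction of the rich $a$. By averaging, $|Z^*|\ge(1-\zeta/4)K-\theta n\ge(1-\zeta/2)K$. Deleting one endpoint of every edge inside $Z^*$ leaves an independent set, so $Z^*$ spans at least $\zeta K/2$ edges. For each such edge $vw$, at least $\theta ct(\theta ct-1)$ pairs $a\ne b$ have $v\in Z_a$ and $w\in Z_b$.

Let $q_{ab}$ be the probability that independent samples from $\mu_a$ and $\mu_b$ are adjacent. Then
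\[
\sum_{a\ne b}q_{ab}\ge\frac{\zeta K}2\cdot\theta ct(\theta ct-1)\cdot\frac{\theta^2}{n^2}=\Omega(t^2/n).
\]
On the other hand, $X_a$ and $X_b$ are never adjacent. Their joint law given $y$ is thus supported on a set to which $\mu_a\times\mu_b$ gives mass $1-q_{ab}$. Their mutual information given $y$ is therefore at least $-\ln(1-q_{ab})\ge q_{ab}$. Averaging over $a$, $b$ and $y$ in~\eqref{eq:chain} gives $d_s-d_{s+1}=\Omega(1/n)$, which contradicts~\eqref{eq:small}.\qed

\section{Discussion and Future Work}

The range of group sizes that admits a constant ratio is now determined, but the optimal ratio is not. Under ETH it lies between $\rho$ and $\frac14$ for $\delta\le\frac12$, and between $\frac19$ and $\frac14$ for $\frac12<\delta\le\frac23$. We conjecture that it equals $\frac14$ for $\delta\le\frac12$, but we were unable to prove this.

The obstacle is already present when all groups are small. Selecting half of the capacity then recovers a fraction $1-e^{-1/2}$ of the optimum, rather than $\frac12$, because the selected groups compete for bins. Packing them loses another factor of $2$. In the instances of Theorem~\ref{thm:hard}, the profitable items do not compete with each other at all. A matching algorithm would have to offset such competition by a smaller loss in the packing step.

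Two further questions remain. The ratio $\frac19$ is caused only by groups that need almost all the bins. An extension of Theorem~\ref{thm:loose} to all packable sets of size at most $\frac23m$ would give the ratio $\rho-\eps$ for $\ggap(\frac23)$. It would also be interesting to derive Theorem~\ref{thm:hard} from $\mathsf P\ne\mathsf{NP}$ alone.

\begin{thebibliography}{99}
\bibitem{AIM} S.~Aaronson, R.~Impagliazzo and D.~Moshkovitz. AM with multiple Merlins. In \emph{CCC}, 2014.
\bibitem{AF} R.~Adany, M.~Feldman, E.~Haramaty, R.~Khandekar, B.~Schieber, R.~Schwartz, H.~Shachnai and T.~Tamir. All-or-nothing generalized assignment with application to scheduling advertising campaigns. \emph{ACM Trans. Algorithms}, 12(3), 2016.
\bibitem{BKRW} M.~Braverman, Y.~K. Ko, A.~Rubinstein and O.~Weinstein. ETH hardness for densest-$k$-subgraph with perfect completeness. In \emph{SODA}, 2017.
\bibitem{CK} C.~Chekuri and S.~Khanna. A polynomial time approximation scheme for the multiple knapsack problem. \emph{SIAM J. Comput.}, 35(3), 2005.
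\bibitem{CZ} L.~Chen and G.~Zhang. Packing groups of items into multiple knapsacks. In \emph{STACS}, 2016.
\bibitem{Din} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 54(3), 2007.
\bibitem{FV} U.~Feige and J.~Vondr\'ak. Approximation algorithms for allocation problems: improving the factor of $1-1/e$. In \emph{FOCS}, 2006.
\bibitem{FL} W.~Fernandez de la Vega and G.~S. Lueker. Bin packing can be solved within $1+\eps$ in linear time. \emph{Combinatorica}, 1(4), 1981.
\bibitem{FGMS} L.~Fleischer, M.~X. Goemans, V.~S. Mirrokni and M.~Sviridenko. Tight approximation algorithms for maximum separable assignment problems. \emph{Math. Oper. Res.}, 36(3), 2011.
\bibitem{ILL} R.~Impagliazzo, L.~A. Levin and M.~Luby. Pseudo-random generation from one-way functions. In \emph{STOC}, 1989.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63(4), 2001.
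\bibitem{KSSS} A.~Kulik, K.~Sarpatwar, B.~Schieber and H.~Shachnai. Generalized assignment via submodular optimization with reserved capacity. arXiv:1907.01745, 2019.
\bibitem{Man} P.~Manurangsi. Almost-polynomial ratio ETH-hardness of approximating densest $k$-subgraph. In \emph{STOC}, 2017.
\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.
\bibitem{ST} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Program.}, 62, 1993.
\bibitem{Svi} M.~Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. \emph{Oper. Res. Lett.}, 32(1), 2004.
\bibitem{Vis} V.~Viswanathan. Improved hardness results for Nash social welfare, budgeted allocation and GAP via the Unique Games Conjecture. arXiv:2605.27098, 2026.
\end{thebibliography}

\end{document}
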